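# Pre-Kleene algebra with commutativity conditions is PSPACE-complete or Σ⁰₁-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azevedo de Amorim, Zhang and Gaboardi found commutativity conditions on four primitives that make Kleene algebra undecidable even without its induction axioms. We determine the complexity of this induction-free theory for *every* set of conditions: it is PSPACE-complete if commutation is transitive, and $\Sigma^0_1$-complete otherwise. Xu, Zhou, Kincaid and Walker recently showed that transitivity is the boundary of decidability for full Kleene algebra. We prove that it is not the boundary for the theories in between. Weak Kleene algebra is undecidable with three pairwise commuting primitives, and Kleene algebra with only left induction is undecidable with four.

## 1 Introduction

Kleene algebra reduces many questions about programs to equations between regular expressions, which can be checked mechanically. To express that two actions are independent, one adds a *commutativity condition* $xy=yx$ on the corresponding primitives [9].

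The effect of such conditions on regular languages is classical: equivalence is decidable exactly when the commuting relation is transitive [2, 6]. Their effect on provability was understood much later. Kuznetsov [12] and Azevedo de Amorim, Zhang and Gaboardi [1] proved that provability can be undecidable. The theorem of [1] holds even for *pre-Kleene algebra*, where the only law for iteration is $e^*=1+ee^*$. It covers every theory between pre-Kleene algebra and the language model, for one commuting relation on four letters.

This paper extends that theorem to a complete classification of pre-Kleene algebra, with exact complexity (Theorem 3). It also shows that undecidability reaches *transitive* relations, even total ones, once we adopt some but not all of the other laws of Kleene algebra (Theorem 4). The picture is as follows.

| Commuting relation | Pre-Kleene | Weak Kleene | Left induction only | Kleene [18] |
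|---|---|---|---|---|
| not transitive | $\Sigma^0_1$-complete | $\Sigma^0_1$-complete | $\Sigma^0_1$-complete | undecidable |
| transitive, a class of size $\ge4$ | PSPACE-complete | $\Sigma^0_1$-complete | $\Sigma^0_1$-complete | decidable |
| transitive, largest class of size 3 | PSPACE-complete | $\Sigma^0_1$-complete | not settled | decidable |
| transitive, largest class of size 2 | PSPACE-complete | not settled | not settled | decidable |

For the upper bound, we show that an inequality is provable exactly when some finite unfolding of its left side is covered by its right side. We then show that exponentially many unfoldings suffice. For the lower bounds with transitive relations, we use the fact that a weak theory may prove that a letter commutes with two starred terms without proving that these terms commute with each other. Non-transitive commutation thus reappears among compound terms.

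**On the work of Xu, Zhou, Kincaid and Walker.** The strongest previous classification is that of [18], for Kleene algebra with both induction axioms. There, decidability follows from completeness for the language model. Pre-Kleene algebra is incomplete for that model even on one letter, so it needs a different argument. Theorem 4 shows that the classification of [18] becomes false if the right induction axiom is dropped.

**Structure of the paper.** Section 2 gives the definitions and states the main theorems. Section 3 encodes two-counter machines with three letters, and Section 4 transfers the encoding to pairwise commuting letters. Section 5 characterizes provability in pre-Kleene algebra, and Section 6 turns the characterization into an algorithm. Section 7 discusses related work. Five auxiliary lemmas are proved in Appendix A.

## 2 Star Axioms and Commutable Sets

We use the terminology of [1]. A *pre-Kleene algebra* is an idempotent semiring with a star operation satisfying $e^*=1+ee^*$. We write $e\le f$ for $e+f=f$. Sum and product are monotone, but star need not be. Unfolding $n$ times gives

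$$e^*=1+e+\dots+e^{n-1}+e^ne^*. \tag{1}$$

In particular, $e^n\le e^*$ and $e^ne^*\le e^*$. We consider four stronger notions.

- A *sliding algebra* is a pre-Kleene algebra with $(ef)^*e=e(fe)^*$.
- A *weak Kleene algebra* [10] is a sliding algebra with $(e+f)^*=e^*(fe^*)^*$ and $e^{**}=e^*$.
- A *left-handed algebra* is a pre-Kleene algebra with left induction: $ef\le f\Rightarrow e^*f\le f$.
- A *Kleene algebra* is a left-handed algebra with right induction: $fe\le f\Rightarrow fe^*\le f$.

**Lemma 1.** *Every left-handed algebra is a sliding algebra. In a sliding algebra, if $ef=fe$, then $e$ commutes with $(ef)^*$.*

A *commutable set* $X$ is a set of letters with a reflexive symmetric relation $\sim$. Its *strings* form the monoid $\mathcal SX$ generated by $X$ subject to $xy=yx$ for $x\sim y$. The same generators and relations present a pre-Kleene algebra $\mathcal TX$, a sliding algebra $\mathcal T^sX$, a weak Kleene algebra $\mathcal WX$, a left-handed algebra $\mathcal K^\ell X$ and a Kleene algebra $\mathcal KX$. For finite $X$, equality in each of them is recursively enumerable.

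By a *term* we mean a syntax tree. A term $e$ denotes a language $l(e)\subseteq\mathcal SX$, and these languages form the algebra $\mathcal LX$. Induction on $e$, using (1), shows that

$$w\in l(e)\ \text{ implies }\ w\le e\text{ in }\mathcal TX. \tag{2}$$

**Definition 2.** Let $\mathcal A$ and $\mathcal B$ be two of these algebras over $X$. A *theory between* them is a set of equations that contains all equations true in $\mathcal A$ and only equations true in $\mathcal B$. The interval $[\mathcal A,\mathcal B]$ is *hard* if every such theory is undecidable and every recursively enumerable one is $\Sigma^0_1$-complete.

**Theorem 3 (Dichotomy).** *Let $X$ be a finite nonempty commutable set.*

1. *If $\sim$ is transitive, equality in $\mathcal TX$ is PSPACE-complete. It remains in PSPACE when the transitive set $X$ is part of the input.*
2. *Otherwise, $[\mathcal TX,\mathcal LX]$ is hard. In particular, equality in $\mathcal TX$ is $\Sigma^0_1$-complete.*

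**Theorem 4 (Intermediate theories).** *Let $X$ be a finite commutable set.*

1. *If $X$ has three pairwise commuting letters, $[\mathcal T^sX,\mathcal WX]$ is hard.*
2. *If $X$ has four pairwise commuting letters, $[\mathcal T^sX,\mathcal K^\ell X]$ is hard.*

Left-handed algebras satisfy all identities of ordinary regular languages [4, 10, 11]. So the second interval also contains the theory obtained by equational reasoning from *all* those identities and the commutativity conditions.

## 3 Undecidability on Three Letters

We use deterministic two-counter machines, started with empty counters. An instruction either increments a counter, tests a counter and decrements it if it is nonzero, accepts, or rejects. We need the following standard fact [14, 16], also used in [1, 12]. The accepting machines and the rejecting machines form effectively inseparable sets. Hence a set that contains the former and avoids the latter is undecidable, and is $\Sigma^0_1$-complete if it is recursively enumerable.

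Fix a machine with states $0,\dots,Q-1$, and let $N=6Q$. Code the configuration with counters $i,j$ and state $q$ by $m=Q2^i3^j+q$. Write $m=Nk+r$ with $0\le r<N$. The residue $r$ determines $q$ and which counters are zero. We call $r$ *accepting*, *rejecting* or *running* according to the instruction at $q$.

One step multiplies $2^i3^j$ by $1$, $2$, $3$, $\frac12$ or $\frac13$. So, for running $r$, the next code is

$$m'=s_rk+t_r,$$

where the integers $s_r\ge1$ and $t_r\ge0$ are computable from $r$. Let $m_0$ be the initial code.

Let $Y=\{a,b,c\}$, where $c$ commutes with $a$ and $b$, but $a\not\sim b$. A string is determined by its projection to $\{a,b\}$ and its number of $c$'s. Call it *balanced* if that number equals the length of the projection. The balanced strings form a free monoid on $\alpha=ac$ and $\beta=bc$.

Write $\alpha^{<t}$ for $\sum_{j<t}\alpha^j$, and define

$$E=(\alpha+\beta)^*,\qquad B=1+E\beta,\qquad u=c\alpha^N,\qquad v_r=a\alpha^{s_r-1}.$$

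Thus $u$ has one $c$ too many and $v_r$ has one too few. Define also

$$
\begin{aligned}
G&=1+E\alpha+\textstyle\sum_{r\text{ running}}B(\alpha^N)^*\alpha^r\beta,\\
H_0&=\alpha^{<m_0}\beta+\alpha^{m_0+1},\\
H_1&=\textstyle\sum_{r\text{ running}}Bu^*\alpha^r\beta\,v_r^*\,(\alpha^{<t_r}\beta+\alpha^{t_r+1}),\\
H_2&=\textstyle\sum_{r\text{ running}}B(\alpha^N)^*\alpha^Nu^*\alpha^r\beta\,v_r^*\,\alpha^{<s_r}\beta,\\
H_3&=\textstyle\sum_{r\text{ accepting}}B(\alpha^N)^*\alpha^r\beta,\\
H&=H_0+H_1+H_2+H_3,\qquad F=G+HE.
\end{aligned}
$$

In $E$ and $F$, the body of each star is a finite sum of strings, each containing $a$ or $b$.

A string of $H_1$ or $H_2$ is balanced exactly when it uses $u$ and $v_r$ equally often. Hence the balanced strings of $H_1+H_2$ are exactly

$$w\alpha^m\beta\alpha^j\beta\ \ (j<m')\qquad\text{and}\qquad w\alpha^m\beta\alpha^{m'+1}, \tag{3}$$

where $w\in l(B)$, $m=Nk+r$ with $r$ running, and $m'=s_rk+t_r$. Here $H_2$ supplies the case $j<s_rk$, and $H_1$ supplies the others.

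If the machine halts after passing through the codes $m_0,\dots,m_d$, its *run string* is

$$\rho=\alpha^{m_0}\beta\cdots\alpha^{m_d}\beta\in l(E).$$

**Lemma 5 (Soundness).** *If the machine rejects, then $\rho\notin l(F)$.*

*Proof.* The last code has a rejecting residue, so $\rho\notin l(G)$. If $\rho\in l(HE)$, some balanced string of $H$ is a prefix of $\rho$, viewed as a word in $\alpha,\beta$. It cannot come from $H_0$, because the first code is $m_0$. It cannot have the form (3), because every step is correct. It cannot come from $H_3$, because no code is accepting. ∎

**Lemma 6 (Completeness).** *If the machine accepts, then $E\le F$ in $\mathcal TY$.*

*Proof.* View balanced strings as words in $\alpha,\beta$. Let $n$ be the length of $\rho$, and let $w$ have length at most $n$.

If $w$ is a proper prefix of $\rho$, then $w\in l(G)$. Otherwise $w=w_1w_2$ with $w_1\in l(H)$. Indeed, either $w=\rho\in l(H_3)$, or $w$ deviates from $\rho$. In the latter case, the prefix ending at the first deviation lies in $l(H_0)$ or has the form (3). By (1) and (2), both $w$ and $wE$ are then below $HE$.

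Now (1) gives

$$E=\sum_{|w|<n}w+\sum_{|w|=n}wE\le G+HE.\qquad∎$$

**Proposition 7.** *Let $\mathcal A,\mathcal B$ be as in Definition 2, and let $\theta$ substitute terms over $X$ for $a,b,c$. Suppose that $\theta c$ commutes with $\theta a$ and $\theta b$ in $\mathcal A$, and that $\theta E\le\theta F$ fails in $\mathcal B$ whenever the machine rejects. Then $[\mathcal A,\mathcal B]$ is hard.*

*Proof.* The substitution induces a morphism $\mathcal TY\to\mathcal A$. By Lemma 6, any theory in the interval contains the equation $\theta E+\theta F=\theta F$ when the machine accepts. By assumption, it omits this equation when the machine rejects. The equation is computable from the machine, so effective inseparability applies. ∎

*Proof of Theorem 3(2).* A non-transitive $X$ contains a copy of $Y$, and $\mathcal SY$ embeds in $\mathcal SX$. Apply Proposition 7 to the inclusion, using Lemma 5. ∎

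## 4 Undecidability with Pairwise Commuting Letters

We now apply Proposition 7 to substitutions whose values contain stars. Sliding supplies the required commutations. The work lies in building models that can still tell $\theta a$ from $\theta b$.

Throughout this section, the machine rejects, and its run string $\rho$ has $n$ letters from $\{a,b\}$. Letters of $X$ that we do not mention are interpreted as $0$.

### 4.1 Weak Kleene algebra

Let $x,y,z$ commute pairwise, and put $\tau=xyz$. For $p\in\{2,3,5\}$, let $P_p=(\tau^{30/p})^*$. Define

$$\theta a=P_2P_5\,y,\qquad\theta b=P_3P_5\,y,\qquad\theta c=x.$$

By Lemma 1, $\theta c$ commutes with $\theta a$ and $\theta b$ in $\mathcal T^sX$.

Let $M$ be the monoid generated by central elements $x,y,z$ and three further elements $m_2,m_3,m_5$, subject to $\tau m_p=m_p$. An element of $M$ consists of a word over the $m_p$ and an exponent vector for $x,y,z$. The vector lies in $\mathbb N^3$ if the word is empty, and in $\mathbb Z^3/\mathbb Z(1,1,1)$ otherwise. Differences between exponents are therefore always well defined.

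For $L\subseteq M$, write $\langle L\rangle$ for the submonoid it generates, and set

$$\mu(L)=\{m_p\mid\tau^j\in\langle L\rangle\text{ for some }j\text{ not divisible by }p\},\qquad L^*=\langle L\cup\mu(L)\rangle.$$

**Lemma 8.** *The subsets of $M$, with union, elementwise product and this star, form a weak Kleene algebra.*

*Proof of Theorem 4(1).* Interpret $x,y,z$ as singletons. Then $P_p=\langle\tau^{30/p},m_p\rangle$.

Let $K$ be the body of a star in $E$ or $F$. In every element of $\theta K$, the exponent of $y$ exceeds that of $z$. So $\mu(\theta K)=\emptyset$ and $(\theta K)^*=\langle\theta K\rangle$. Consequently,

$$\theta E=\bigcup_{w\in l(E)}\theta w,\qquad\theta F=\bigcup_{w\in l(F)}\theta w.$$

Let $\pi$ be obtained from the projection of $\rho$ to $\{a,b\}$ by $a\mapsto m_2m_5$ and $b\mapsto m_3m_5$. Then $\xi=x^ny^n\pi$ belongs to $\theta\rho\subseteq\theta E$.

Suppose that $\xi\in\theta w$. Comparing the exponents of $x$ and $y$ with that of $z$ shows that $w$ has $n$ letters $c$ and $n$ letters from $\{a,b\}$. So $\pi$ is a product of $2n$ powers of generators $m_p$, one from each factor $P_p$ of $\theta w$. But $\pi$ has $2n$ letters, and no two adjacent ones are equal. Each power therefore has exponent one, which forces $w=\rho$.

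By Lemma 5, $\xi\notin\theta F$. Thus $\theta E\le\theta F$ fails in $\mathcal WX$, and Proposition 7 applies. ∎

### 4.2 Left induction

Let $x_1,x_2,y,z$ commute pairwise. This time, put $P_i=(x_iz)^*$ and

$$\theta a=P_1\,y\,y\,P_2,\qquad\theta b=y\,P_1P_2\,y,\qquad\theta c=z.$$

Again Lemma 1 gives the required commutations in $\mathcal T^sX$.

**Lemma 9.** *Let $V$ be a complete lattice. The maps $V\to V$ that preserve finite joins, including $\bot$, form a left-handed algebra. Sum is pointwise, product is composition, and $g^*(v)$ is the least $w$ with $v\vee g(w)\le w$.*

*Proof of Theorem 4(2).* Let $C$ be the chain of ordinals up to and including $\omega^2$, with a new least element $\bot$. For finite $j$ and $m$, the *level* of $\omega j+m$ is $j$. Consider the following maps on $C$, each fixing all elements not mentioned:

- $\sigma_1$ adds one to ordinals of odd level;
- $\sigma_2$ adds one to ordinals of even level;
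- $\kappa_j$ sends ordinals of level less than $j$ to $\bot$.

These maps are monotone and fix $\bot$. They commute pairwise, because the $\sigma_i$ preserve levels.

Write the projection of $\rho$ to $\{a,b\}$ as $\rho_n\cdots\rho_1$. Define thresholds by

$$(\lambda_{2i-1},\lambda_{2i})=\begin{cases}(2i-1,\,2i-1)&\text{if }\rho_i=a,\\(2i-2,\,2i)&\text{if }\rho_i=b,\end{cases}$$

and $\lambda_k=0$ for $k>2n$. Take $V=C^{\mathbb N\times\mathbb Z}$, calling the first coordinate the *row*. Interpret the letters by

$$
\begin{aligned}
(x_iv)(k,m)&=\sigma_i(v(k,m+1)),& (zv)(k,m)&=v(k,m-1),\\
(yv)(k+1,m)&=\kappa_{\lambda_{k+1}}(v(k,m)),& (yv)(0,m)&=\bot.
\end{aligned}
$$

These four maps commute pairwise. They preserve finite joins, since $C$ is a chain.

The product $x_iz$ applies $\sigma_i$ to every entry. Hence $P_1$ sends each entry of odd level $j$ to $\omega(j+1)$ and fixes the other entries. The map $P_2$ does the same for even levels.

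*Strings.* Let $v_0$ have the ordinal $0$ at $(0,0)$ and $\bot$ elsewhere. We claim that

$$(\theta w)(v_0)(2n,n)\ne\bot\iff w=\rho. \tag{4}$$

The entry at $(2n,n)$ is $\bot$ unless $w$ has $n$ letters $c$ and a projection $w_n\cdots w_1$ of length $n$. For such $w$, follow the single entry that differs from $\bot$, applying letters from right to left.

Suppose that this entry equals $\omega(2i-2)$ just before $\theta w_i$ is applied. If $w_i=a$, the two occurrences of $y$ meet it at levels $(2i-1,2i-1)$. If $w_i=b$, they meet it at levels $(2i-2,2i)$. These pairs are incomparable, so the entry passes both thresholds exactly when $w_i=\rho_i$. In that case it becomes $\omega(2i)$. This proves (4).

*Stars.* Write $g\approx g'$ if $g(v)$ and $g'(v')$ agree on rows $0,\dots,2n$ whenever $v$ and $v'$ do. This relation is compatible with sums and products, and it relates each of $\theta a,\theta b,\theta c$ to itself.

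Let $g=\theta K$, where $K$ is the body of a star in $F$. Every summand of $g$ shifts rows by at least two, so every value of $g^{n+1}$ is $\bot$ on rows $0,\dots,2n$. By (1), $g^*\approx1+g+\dots+g^n$.

It follows that $\theta F\approx\sum_{w\in L}\theta w$ for some finite $L\subseteq l(F)$. By Lemma 5 and (4), $(\theta F)(v_0)(2n,n)=\bot$. On the other hand, $\theta\rho\le\theta E$ by (2), so $(\theta E)(v_0)(2n,n)\neq\bot$. Thus $\theta E\le\theta F$ fails in $\mathcal K^\ell X$, and Proposition 7 applies. ∎

## 5 Characterizing Provability

We turn to the upper bound. Without induction, an unfolded star always leaves a remainder, and we record that remainder with a new letter.

Introduce one *marker* for each element of $\mathcal TX$, and write $[g]$ for the marker of the value of the term $g$. Let $X^\sharp$ consist of $X$ and the markers, where a marker commutes only with itself.

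**Definition 10.** For $n\in\mathbb N$, define subsets $U_n(e)$ and $D_n(e)$ of $\mathcal SX^\sharp$ by recursion on $e$. Letters, constants, sums and products have their usual language interpretation. With $U=U_n(g)$ and $D=D_n(g)$, set

$$U_n(g^*)=\bigcup_{k<n}U^k\ \cup\ U^n[g],\qquad D_n(g^*)=\bigcup_{k\ge0}D^k\ \cup\ \bigcup_{k\ge n}D^k[g].$$

The set $U_n(e)$ is finite, and both $U_n(e)$ and $D_{n+1}(e)$ are contained in $D_n(e)$.

**Theorem 11 (Unfolding criterion).** *Let $e,f$ be terms over any commutable set $X$.*

1. *If $U_n(e)\subseteq D_0(f)$ for some $n$, then $e\le f$ in $\mathcal TX$.*
2. *If $e\le f$ in $\mathcal TX$, then $D_n(e)\subseteq D_0(f)$ for some $n$.*

*Proof.* For the first part, evaluate strings in $\mathcal TX$ by sending $[g]$ to $g^*$. Induction on $e$, using (1), shows that $e$ is the sum of the values of the strings in $U_n(e)$. Induction on $f$, using $g^k\le g^*$ and $g^kg^*\le g^*$, shows that every string in $D_0(f)$ has value at most $f$.

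For the second part, write $e\sqsubseteq f$ if for every $m$ there is an $n$ with $D_n(e)\subseteq D_m(f)$. This is a preorder. Write $e\simeq f$ if $e\sqsubseteq f\sqsubseteq e$ and $e=f$ in $\mathcal TX$.

The relation $\simeq$ is compatible with sums and products, because the sets $D_n$ decrease with $n$. It is also compatible with star. Indeed, if $g\simeq h$, then $[g]=[h]$. Given $m$, choose $n\ge m$ with $D_n(g)\subseteq D_m(h)$. Then $D_n(g^*)\subseteq D_m(h^*)$.

The two sides of an idempotent semiring axiom, or of a commutativity condition, have the same sets $D_n$. For the unfolding axiom, we have

$$D_{n+1}(g^*)\subseteq D_n(1+gg^*)\subseteq D_n(g^*).$$

So $\simeq$ is a congruence containing all the axioms, and hence contains all equations of $\mathcal TX$. If $e\le f$, then $e+f\sqsubseteq f$, and we take $m=0$. ∎

## 6 Bounding the Unfolding

In this section $\sim$ is transitive, so it partitions $X$ into classes. Fix terms $e,f$ of total size $s$, and ignore letters that occur in neither. We prove the following bound.

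**Theorem 12 (Bounded unfolding).** *There is a polynomial $p$, independent of $X$, such that, for $n_0=2^{p(s)}$,*

$$e\le f\text{ in }\mathcal TX\iff U_{n_0}(e)\subseteq D_0(f).$$

### 6.1 Automata and blocks

Build an automaton $\mathcal A_e$ in the usual way, with its own entry and exit state for each occurrence of a subterm, and with unlabelled connecting edges. An occurrence of $g^*$ has one additional state, its *hub*, and five additional edges:

- an *opening* edge from its entry to the hub;
- an edge from the hub to the entry of $g$;
- a *return* edge from the exit of $g$ to the hub;
- two edges from the hub to its exit, one unlabelled and one labelled $[g]$.

The automaton has $O(s)$ states and edges.

A *visit* to a star, on an accepting path, runs from its opening edge to the next edge into its exit. Between these two edges, it consists of *iterations*, each ending with the return edge. The visit is *marked* if its last edge is labelled. Any two visits are nested or disjoint.

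The set $D_n(e)$ consists of the labels of accepting paths whose marked visits have at least $n$ iterations. For $U_n(e)$, marked visits must have exactly $n$ iterations and unmarked ones fewer. In particular, $D_0(f)$ consists of the labels of all accepting paths of $\mathcal A_f$.

Divide a word into *blocks*. Each occurrence of a marker is a block, and the other blocks are the maximal factors whose letters lie in one class of $X$. Two words are equal in $\mathcal SX^\sharp$ exactly when they differ by permutations within blocks.

For a block $v$, let $R(v)$ relate two states of $\mathcal A_f$ if some path between them is labelled by a permutation of $v$. This depends only on the vector of letter counts of $v$, which we also denote by $v$.

Let $\operatorname{Reach}(w)$ be the set of states of $\mathcal A_f$ reached from the initial state by paths whose label equals $w$ in $\mathcal SX^\sharp$. For nonempty $w$, we obtain it by applying the relations $R(v)$ of the blocks in order. It contains the final state exactly when $w\in D_0(f)$.

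We need two estimates. The first is a consequence of known bounds on Parikh images [7], and the second is standard polyhedral theory [15].

**Lemma 13.** *For each class of $X$, there are an integer $\Delta\ge1$ and a finite set $\Lambda$ of affine forms, with integer coefficients bounded by $2^{\mathrm{poly}(s)}$, with the following property. For blocks $v$ over this class, $R(v)$ depends only on $v\bmod\Delta$ and on the signs in $\{-,0,+\}$ of $\lambda(v)$ for $\lambda\in\Lambda$.*

**Lemma 14.** *Let $\mathbf x\in\mathbb N^d$ satisfy $A\mathbf x\ge\mathbf b$, where the entries of $A$ and $\mathbf b$ are integers of absolute value at most $C\ge1$. There is $\mathbf y\in\mathbb N^d$ with $A\mathbf y\ge0$ such that $y_i>0$ whenever $x_i>d!\,C^d$.*

### 6.2 Pumping counterexamples

**Lemma 15.** *For a suitable polynomial $p$ and $n_0=2^{p(s)}$, if $D_{n_0}(e)\not\subseteq D_0(f)$, then $D_n(e)\not\subseteq D_0(f)$ for every $n$.*

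*Proof.* Fix $n\ge1$. Take an accepting path of $\mathcal A_e$ whose label is outside $D_0(f)$ and whose marked visits have at least $n_0$ iterations.

Call an occurrence of an edge *closing* if it reads the last letter of a block. Every edge that reads a marker is closing. Put

$$T=1+(\text{number of edges of }\mathcal A_e)\cdot2^{\text{number of states of }\mathcal A_f}.$$

A marked visit is *long* if it has at least $n$ iterations. It is *spread* if at least $T$ of its iterations contain a closing edge. We make every marked visit long while keeping the label outside $D_0(f)$.

**Step 1: making every marked visit long or spread.** Cut the path after each closing edge. This gives *segments*, each reading one block, and possibly an unlabelled tail, which we leave alone.

Divide each segment into *pieces*: discard its last edge if that edge reads a marker, and cut just before the opening edge of each marked visit. The marked visits that begin in a segment all contain its last edge, so they are nested and belong to different stars. Hence a segment has at most $s+1$ pieces. Each piece is either contained in a given marked visit or disjoint from it.

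For a fixed segment, introduce a variable for each piece and each edge occurring in that piece. The actual numbers of occurrences solve the following linear system:

- For each piece and each state, outflow minus inflow has its present value, which lies in $\{-1,0,1\}$.
- If the block is not a marker, each $\lambda\in\Lambda$ from Lemma 13 satisfies whichever of $\lambda(v)\ge1$, $\lambda(v)=0$ and $\lambda(v)\le-1$ presently holds. Here the count vector $v$ is a linear function of the variables.

There are polynomially many variables, and the coefficients are bounded by $2^{\mathrm{poly}(s)}$. So Lemma 14 gives a solution $\mathbf y$ of the homogeneous system that is positive on every variable whose present value exceeds some $h=2^{\mathrm{poly}(s)}$. The bound $h$ depends only on $s$. We choose $p$ so that $n_0\ge T(h+1)$.

On each piece, $\mathbf y$ is a circulation, and so is a sum of cycles made of edges of that piece. Insert $n\Delta$ copies of each cycle just before an occurrence of its first edge in the piece. For a marker block, take $\Delta=1$. Do this in every segment.

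The insertions preserve the block boundaries and the closing edges. By Lemma 13, they also preserve every relation $R(v)$. The label therefore stays outside $D_0(f)$.

A piece inside a marked visit omits the last edge of that visit, so its cycles stay within the hub and the body of the star. Thus every marked visit survives, and no new one is created. Insertions never merge iterations, so spread visits remain spread.

Now consider a marked visit that was not spread. Its iterations without closing edges formed at most $T$ consecutive runs. Since $n_0\ge T(h+1)$, one run had more than $h$ iterations. This run contained no marker, hence no marked visit, and so lay in a single piece. In that piece, $\mathbf y$ is positive on the return edge of the visit. The visit has therefore become long.

**Step 2: making spread visits long.** Choose a marked visit that is not long and contains no other such visit. It is spread. In each of $T$ iterations that contain a closing edge, select the *last* closing edge.

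By the choice of $T$, two selected occurrences are the same edge of $\mathcal A_e$ and end prefixes with the same set $\operatorname{Reach}$. Write the path as $\pi_1\pi_2\pi_3$, where $\pi_1$ and $\pi_1\pi_2$ end at these occurrences. Replace $\pi_2$ by $\pi_2^{n+1}$.

The paths $\pi_1$ and $\pi_2$ end by reading the same letter, so there is a block boundary between consecutive copies of $\pi_2$. The set $\operatorname{Reach}$ is the same after each copy. Hence the label stays outside $D_0(f)$.

The chosen visit becomes long, because $\pi_2$ lies inside it and contains its return edge. No marked visit strictly inside it crosses an endpoint of $\pi_2$: its last edge would be a later closing edge in the same iteration. So the only new marked visits are copies of visits contained in $\pi_2$, and these are long. Every other marked visit keeps its number of iterations, and remains spread if it was spread.

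The number of marked visits that are not long has decreased. Repeating this step yields a string in $D_n(e)\setminus D_0(f)$. ∎

*Proof of Theorem 12.* If $U_{n_0}(e)\subseteq D_0(f)$, apply Theorem 11(1). Otherwise $D_{n_0}(e)\not\subseteq D_0(f)$, so Lemma 15 and Theorem 11(2) give $e\not\le f$. ∎

### 6.3 The complexity of the transitive case

*Proof of Theorem 3(1).* **Upper bound.** Suppose first that we know which markers of $e$ and $f$ coincide. To refute $U_{n_0}(e)\subseteq D_0(f)$, guess an accepting path of $\mathcal A_e$ one edge at a time. A binary counter for each star enforces the restrictions that define $U_{n_0}(e)$.

The path has length at most $O(s)(n_0+1)^s=2^{\mathrm{poly}(s)}$. We store the letter counts of the current block in binary, together with the set $\operatorname{Reach}$ for the completed blocks. When a block $v$ ends, we update this set using $R(v)$. Membership in $R(v)$ is a reachability question on pairs consisting of a state and a vector of remaining counts, and such pairs have polynomial size. By Savitch's theorem, the whole test runs in polynomial space.

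It remains to determine the markers. Consider the pairs $g,h$ of bodies of stars in $e$ and $f$, in increasing order of $\max(|g|,|h|)$. Decide $g\le h$ and $h\le g$ by the test above. The markers needed for this belong to smaller bodies, so they have already been compared. There are polynomially many pairs. Finally, an equation amounts to two inequalities.

**Lower bound.** We adapt the construction of Meyer and Stockmeyer [13]. Fix a deterministic, always halting, polynomial-space machine for a PSPACE-complete problem. Write its computation on a given input as

$$\gamma_1\gamma_2\cdots=\#C_0\#C_1\#\cdots$$

over a fixed alphabet $\Gamma$. The configurations have a common polynomial length $q$, and the last one repeats forever. For a fixed function $\nu$, we have $\gamma_{i+q+1}=\nu(\gamma_{i-1},\gamma_i,\gamma_{i+1})$ for all $i\ge2$.

Let $\Gamma_+$ and $\Gamma_-$ be the sets of symbols carrying an accepting and a rejecting state. Identifying finite sets with sums, put $E'=\Gamma^*$ and $F'=(\Gamma\setminus\Gamma_-)^*+H'E'$, where

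$$H'=\sum_{\substack{i\le q+2\\\delta\ne\gamma_i}}\gamma_1\cdots\gamma_{i-1}\delta+\sum_{\delta\ne\nu(\delta_1,\delta_2,\delta_3)}E'\delta_1\delta_2\delta_3\Gamma^{q-1}\delta+E'\Gamma_+.$$

These terms can be built in polynomial time. Let $\rho'$ be the prefix of the computation ending at the first symbol of $\Gamma_+\cup\Gamma_-$.

If the machine accepts, every word of length at most $|\rho'|$ either is a proper prefix of $\rho'$ or has a prefix in $l(H')$. The argument of Lemma 6 then proves $E'\le F'$ in every pre-Kleene algebra. If the machine rejects, then $\rho'\notin l(F')$.

Now choose a letter $x\in X$. Number the symbols of $\Gamma$ from $1$ to $k$, and let $\theta$ replace the $i$th symbol by $x^i\,1^*\,x^{k-i}$. Acceptance implies $\theta E'\le\theta F'$ in $\mathcal TX$.

For rejection, use the algebra of all languages over $\{x,m\}$, with the usual operations except that $\{1\}^*=\{1,m\}$. This is a pre-Kleene algebra. Interpret $x$ as $\{x\}$ and the other letters as $\emptyset$. The stars coming from $E'$ and $F'$ have their usual meaning, so $\theta F'=\bigcup_{w\in l(F')}\theta w$.

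Let $\xi\in\theta\rho'\subseteq\theta E'$ be the word obtained by choosing $m$ from every factor $1^*$. Suppose that $\xi\in\theta w$. Counting $x$'s gives $|w|=|\rho'|$. Counting $m$'s shows that every factor $1^*$ of $\theta w$ contributes $m$. The positions of the $m$'s then give $w=\rho'$. Hence $\xi\notin\theta F'$, and the inequality fails in $\mathcal TX$. ∎

## 7 Conclusion and Related Work

The complexity of pre-Kleene algebra is now determined for every finite nonempty commutable set. The uniform PSPACE bound contrasts with Kleene algebra. When the alphabet is part of the input, equivalence of commutative regular expressions is coNEXP-complete [5], so by [18] equality in $\mathcal KX$ is coNEXP-hard for transitive $X$.

Theorem 4 shows that decidability is not monotone in the axioms. With four pairwise commuting letters, the theory is decidable with no induction axiom, undecidable with left induction, and decidable again with both.

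Our classification of the intermediate theories is not complete. We have not settled weak Kleene algebra when every letter commutes with at most one other letter. Nor have we settled left-handed algebra for transitive relations whose largest class has two or three letters.

Several ingredients come from earlier work. Undecidability on three letters is due to Ibarra [6] for languages, and to Xu, Zhou, Kincaid and Walker [18] for Kleene algebra, where they prove it even for universality. Section 3 gives a version for the whole interval down to pre-Kleene algebra, in the form that Section 4 requires. Proving an inequality by finite unfolding and then applying inseparability is the method of [1, 12]. The use of *effective* inseparability in this setting is due to Kuznetsov, and the result of [1] has since been mechanized [17].

Decomposition into blocks is the standard tool for transitive commutation [2, 18]. The model of Section 4.1 is inspired by Conway's independence arguments for the cyclic identities [3]. Kozen [8] used algebras of join-preserving maps, like those of Lemma 9, to separate the two induction axioms.

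## A Detailed Proofs

*Proof of Lemma 1.* Left induction implies that $g^*h\le j$ whenever $h+gj\le j$. Since $e+ef\cdot e(fe)^*=e(fe)^*$, we get $(ef)^*e\le e(fe)^*$.

Conversely, $j=1+f(ef)^*e$ satisfies $1+fej=j$, so $(fe)^*\le j$. Therefore

$$e(fe)^*\le e+ef(ef)^*e=(ef)^*e.$$

The second claim follows by substituting $fe=ef$ in the sliding law. ∎

*Proof of Lemma 8.* The semiring laws are clear. Star is monotone, and $L^*$ is a submonoid containing $L$.

Call an element of $M$ *plain* if it involves no $m_p$. Plain elements are central, and all factors of a plain element are plain. A *witness* for $m_p\in\mu(L)$ is an element $\tau^j\in\langle L\rangle$ with $p\nmid j$. It is a nonempty product of plain elements of $L$, which can be reordered freely, and it satisfies $\tau^jm_p=m_p$.

*Unfolding.* Clearly $1+LL^*\subseteq L^*$. Conversely, a nonempty product of elements of $L\cup\mu(L)$ can be made to start with an element of $L$, by prepending a witness if it starts with some $m_p$.

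*Double star.* The sets $L^*$ and $\langle L\rangle$ have the same plain elements. So $\mu(L^*)=\mu(L)\subseteq L^*$, and $L^{**}=L^*$.

*Sliding.* Reordering witnesses shows that $\mu(KL)=\mu(LK)$. Let $m$ belong to this set, and write a witness as $kw$ with plain $k\in K$ and $w\in L\langle KL\rangle$. Then $m=kmw=wmk$. Hence

$$mK=kmwK\subseteq K(LK)^*,\qquad Km=Kwmk\subseteq(KL)^*K.$$

Thus $K(LK)^*$ contains $K$ and is closed under left multiplication by $KL$ and $\mu(KL)$. It therefore contains $(KL)^*K$. The opposite inclusion follows in the same way, multiplying on the right.

*Star of a sum.* Let $Z=K^*(LK^*)^*$. Monotonicity and the double star law give $Z\subseteq(K+L)^*$. For the converse, $Z$ contains $1$ and is closed under left multiplication by $K$ and by $L$. It remains to show that $mZ\subseteq Z$ for $m\in\mu(K+L)$.

If a witness for $m$ has all its factors in $K$, then $m\in K^*$ and we are done. Otherwise, reorder the witness to start with a factor from $L$, so that $\tau^j\in\langle LK^*\rangle LK^*$. Then $m\in\mu(LK^*)$, and $mK^*=m\tau^jK^*\subseteq(LK^*)^*$. Hence $mZ\subseteq Z$. ∎

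*Proof of Lemma 9.* The semiring laws follow from preservation of finite joins. By the Knaster–Tarski theorem, $g^*(v)$ exists and equals $v\vee g(g^*(v))$, which is the unfolding law.

The map $g^*$ is monotone and fixes $\bot$. The element $w=g^*(v)\vee g^*(v')$ satisfies $v\vee v'\vee g(w)\le w$, so $g^*$ preserves binary joins. Finally, if $gh\le h$, then $g(h(v))\le h(v)$ for every $v$, so $g^*(h(v))=h(v)$. This is left induction. ∎

*Proof of Lemma 13.* Let the class have $k\le s$ letters, and let $\mathcal A_f$ have $t=O(s)$ states. Fix two states, and consider paths between them that read only letters of the class.

Given such a path, remove simple cycles while retaining the first occurrence of every state. This leaves a path of length at most $t^2$ through the same states. So the set of count vectors is a finite union of sets $u+\mathbb NP$. Here $u$ counts a path of length at most $t^2$, and $P\subseteq\{0,\dots,t\}^k$ consists of the counts of the simple cycles that meet that path.

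Let $J=k!\,t^k$. For a vector in $u+\mathbb NP$, choose the lexicographically least tuple of coefficients representing it. The elements of $P$ whose coefficients are at least $J$ are linearly independent. Otherwise, Cramer's rule would give a nonzero integer dependency among them with entries bounded by $J$. Adding or subtracting it would yield a smaller tuple.

The set of count vectors is therefore a finite union of sets

$$u'+\mathbb Np_1+\dots+\mathbb Np_j,$$

where the $p_i\in\{0,\dots,t\}^k$ are independent and the entries of $u'$ are at most $t^2+(t+1)^kJt$.

For one such set, extend $p_1,\dots,p_j$ by unit vectors to the columns of an invertible matrix $W$. Let $\delta=|\det W|$, and let $\lambda_i(v)$ be the $i$th coordinate of $\delta W^{-1}(v-u')$. These affine forms have integer coefficients bounded by $2^{\mathrm{poly}(s)}$. A vector $v$ lies in the set exactly when $\lambda_i(v)$ is a nonnegative multiple of $\delta$ for $i\le j$ and is zero for $i>j$.

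Let $\Lambda$ contain all these forms, for all pairs of states, and let $\Delta$ be the product of all the numbers $\delta$. ∎

*Proof of Lemma 14.* The polyhedron $\{\mathbf z\ge0\mid A\mathbf z\ge\mathbf b\}$ contains no line. By the Minkowski–Weyl theorem [15], $\mathbf x$ is a convex combination of its vertices plus a vector $\mathbf y'$ in the cone $\{\mathbf z\ge0\mid A\mathbf z\ge0\}$.

By Cramer's rule, the coordinates of a vertex are at most $d!\,C^d$. So $y'_i>0$ whenever $x_i$ exceeds this bound. The cone is generated by finitely many integer vectors. Their sum $\mathbf y$ lies in the cone and is positive wherever $\mathbf y'$ is. ∎
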